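\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}

\let\Re\undefined
\let\Im\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A sharp mapping theorem for numerical range}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $T$ be a Hilbert-space operator with numerical range $W(T)$, let $f$ be holomorphic near $\overline{W(T)}$, and let $K$ be the convex hull of $f(\overline{W(T)})$. The inclusion $W(f(T))\subset K$ is false in general, and we determine by how much. The least $\lambda$ such that
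\[
W(f(T))\subset K+\lambda(K-K)
\]
for all $n\times n$ matrices $T$ and all $f$ is asymptotic to $(\pi+2)\sqrt{n/32}$. In any dimension one may take $\lambda=C\log 2M$, where $M$ is the degree of $f$, the eccentricity of $K$, or the eccentricity of $W(T)$. In each case the order is optimal.

These results rest on an analogue of Crouzeix's inequality for harmonic functions. We show that it holds with an absolute constant in the normalized Hilbert--Schmidt norm, but not in the operator norm.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded operator on a complex Hilbert space $H$. We write
\[
W(T):=\{\langle Te,e\rangle: e\in H,~\|e\|=1\}
\]
for its \emph{numerical range}, and $w(T):=\sup_{z\in W(T)}|z|$ for its \emph{numerical radius}. The compact convex set $\overline{W(T)}$ contains the spectrum, so $f(T)$ is defined whenever $f$ is holomorphic near $\overline{W(T)}$. For such an $f$, set
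\[
K:=\conv f\bigl(\overline{W(T)}\bigr).
\]
The natural counterpart of the spectral mapping theorem would be the inclusion $W(f(T))\subset K$. It holds when $T$ is normal or $f$ is affine, but not in general. The aim of this paper is to find what should replace it.

The classical mapping theorems of Kato \cite{Ka65}, Berger and Stampfli \cite{BS67} and Drury \cite{Dr08} concern special sets or special functions. For instance, Drury's theorem implies that $w(f(T))\le5/4$ if $w(T)\le1$ and $|f|\le1$ on the unit disk. Klaja, Mashreghi and Ransford \cite{KMR16} gave elementary proofs of the last two theorems, and raised the question of the best constant when the disk is replaced by $W(T)$. Some constant works, by Crouzeix's inequality \cite{Cr07}:
\begin{equation}\label{E:Crouzeix}
\|f(T)\|\le 11.08\sup_{W(T)}|f|.
\end{equation}
The constant here was lowered to $1+\sqrt2$ by Crouzeix and Palencia \cite{CP17}, and recently to the optimal value $2$ by Jin \cite{Ji26} and by Lorist and Schwenninger \cite{LS26}; see \cite{OA26} for matrix-valued $f$. By \cite{BCK18,DPW18}, it follows that $w(f(T))\le(5/4)\sup_{W(T)}|f|$ for every $T$.

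This settles the problem when $K$ is a disk. In general, though, it only places $W(f(T))$ in a disk whose radius is comparable to the diameter of $K$. It does not tell us whether $W(f(T))$ is thin when $K$ is thin. To control $W(f(T))$ in each direction separately, we need an inequality for harmonic functions, namely
\begin{equation}\label{E:harmonic}
\|\Im f(T)\|\le h\sup_{W(T)}|\Im f|,
\end{equation}
where $\Im S:=(S-S^*)/2i$. This does not follow from \eqref{E:Crouzeix}, since $\Re f$ may be far larger than $\Im f$. The double-layer method of Delyon and Delyon \cite{DD99} (see also \cite{BCD06,PS05}) yields \eqref{E:harmonic} with $h$ bounded by a power of the eccentricity of $W(T)$. We know of no earlier bound that is independent of the shape of $W(T)$.

We shall show that \eqref{E:harmonic}, unlike \eqref{E:Crouzeix}, holds with no absolute constant. In fact, the best constant $h_n$ for $n\times n$ matrices satisfies
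\[
\lim_{n\to\infty}\frac{h_n}{\sqrt n}=\frac{\pi+2}{2\sqrt2}=1.8178\ldots
\]
On the other hand, an absolute constant does suffice in the normalized Hilbert--Schmidt norm. Also, for every operator $T$ and every $\delta\in(0,1]$,
\[
|f|\le1\text{~and~}|\Im f|\le\delta\text{~on~}W(T)
\quad\Rightarrow\quad
\|\Im f(T)\|\le C\delta\log(2/\delta).
\]
There are similar logarithmic bounds in terms of the degree of $f$ and the eccentricity of $W(T)$, and all three are of the right order.

The main step is to prove that, when $W(T)$ is thin and horizontal, $\Im f(T)$ lies within a bounded distance of the derivative of a real function at $\Re T$ in the direction $\Im T$. This connects the problem with operator Lipschitz functions. Logarithmic losses are familiar in that subject from the work of Farforovskaya and of Aleksandrov and Peller (see \cite{AP11}). The much larger loss $\sqrt n$ comes from the ends of the numerical range. The division into round and thin domains goes back to \cite{Cr07}. We use \eqref{E:Crouzeix}, but none of its later improvements.

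The results are stated formally in \S\ref{S:main}, where we also dispose of round domains. In \S\ref{S:thin} we prove a first estimate for thin domains, and in \S\ref{S:linear} we carry out the linearization. The logarithmic bounds are proved in \S\ref{S:log} and the bounds for matrices in \S\ref{S:matrix}. Some further remarks are collected in \S\ref{S:conclusion}.

\section{The mapping theorem}\label{S:main}

The \emph{eccentricity} $\kappa(E)$ of a bounded convex set $E\subset\CC$ is its diameter divided by its least width. We put $\kappa(E):=\infty$ if $E$ has no interior. The letters $C,c$ denote positive absolute constants, and the constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute too. We write $\|\cdot\|_p$ for the Schatten norms. In the next three statements, $T$, $f$ and $K$ are as in the introduction.

\begin{theorem}\label{T:mapping}
The inclusion
\begin{equation}\label{E:mapping}
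W(f(T))\subset K+\lambda(K-K)
\end{equation}
holds with $\lambda=C\log2M$ whenever $M\ge1$ and one of the numbers $\kappa(W(T))$, $\kappa(K)$, $\deg f$ is at most $M$. It can fail with $\lambda=c\log 2M$, for every large $M$, even if all three are at most $M$.

If $\lambda_n$ is the least $\lambda\ge0$ such that \eqref{E:mapping} holds for all $n\times n$ matrices $T$ and all $f$, then $\lambda_n\sim(\pi+2)\sqrt{n/32}$ as $n\to\infty$.
\end{theorem}

Here $\deg f:=\infty$ if $f$ is not a polynomial. This theorem is the geometric form of the next two.

\begin{theorem}\label{T:log}
Let $M\ge1$. Suppose that $|\Im f|\le1$ on $W(T)$, and that at least one of the following holds:
\[
\text{\rm(a)}~\kappa(W(T))\le M;\qquad
\text{\rm(b)}~|\Re f|\le M\text{~on~}W(T);\qquad
\text{\rm(c)}~\deg f\le M.
\]
Then $\|\Im f(T)\|\le C\log2M$. Conversely, for each $M\ge1$, there are a matrix $T$ and a polynomial $f$ satisfying all these hypotheses, with $\kappa(K)\le M$ and $\|\Im f(T)\|\ge c\log2M$.
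\end{theorem}

\begin{theorem}\label{T:matrix}
If $T$ is an $n\times n$ matrix and $|\Im f|\le1$ on $W(T)$, then
\begin{equation}\label{E:HS}
\|\Im f(T)\|_2\le C\sqrt n.
\end{equation}
The supremum $h_n$ of $\|\Im f(T)\|$ over all such $T,f$ satisfies $h_n\sim(\pi+2)\sqrt{n/8}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:mapping}, assuming Theorems~\ref{T:log} and \ref{T:matrix}]
In each direction, take the narrowest closed strip containing $K$, and widen it about its midline by the factor $1+2\lambda$. The intersection of the widened strips is $K+\lambda(K-K)$. Given one of the original strips, we may compose $f$ with a complex affine map so that the strip becomes $\{|\Im z|\le1\}$ and $0\in K$. (A strip of width zero is treated as a limit of wider ones.) Then $|\Re f|\le2\kappa(K)$ on $W(T)$, and $W(f(T))$ lies in the widened strip if and only if $\|\Im f(T)\|\le1+2\lambda$. Conversely, \eqref{E:mapping} implies this last inequality whenever $|\Im f|\le 1$ on $W(T)$. Thus $h_n=1+2\lambda_n$, and all the assertions follow.
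\end{proof}

In proving the upper bounds, we shall assume that
\begin{equation}\label{E:standing}
\overline{W(T)}\subset\Omega,\qquad f\text{~is holomorphic near~}\overline\Omega,\qquad |\Im f|\le1\text{~on~}\overline\Omega,
\end{equation}
where $\Omega$ is a smoothly bounded convex domain, and we replace $W(T)$ by $\Omega$ in (a) and (b). The general case follows on shrinking $\Omega$ to $\overline{W(T)}$ and multiplying $f$ and $M$ by factors tending to $1$.

For a bounded convex domain $D$ and a bounded real function $h$ on $\partial D$, put
\[
S_Dh(z):=\frac1\pi\int_{\partial D}\frac{h(\sigma)}{\sigma-z}\,d\sigma\qquad(z\in D).
\]
Thus $\Im S_Dh$ is the double-layer potential of $h$. The next lemma is essentially due to Delyon and Delyon \cite{DD99}. We include a proof of the form that we need.

\begin{lemma}\label{L:layer}
{\rm(i)} If $f$ is holomorphic near $\overline D$ and $|\Im f|\le1$ on $D$, then $f-S_Dh$ is a real constant for some continuous real $h$ with $|h|\lesssim\kappa(D)^2$.

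{\rm(ii)} For every bounded real $h$ on $\partial\Omega$, we have $\|\Im (S_\Omega h)(T)\|\le2\sup|h|$.
\end{lemma}

\begin{proof}
(i) We use the classical jump relation (see \cite[\S1.1]{MMOR25}): for continuous $h$, the function $\Im S_Dh$ extends continuously to $\overline D$, with boundary values $h+Ph$. Here $Ph(z)$ is the mean, over all lines through $z$, of the value of $h$ at the other end of the chord (or at $z$ itself, if the line misses $D$).

Suppose that $D$ has diameter $1$. It contains a disk of radius $\rho\gtrsim1/\kappa(D)$. Let $u_\sigma(z)$ be the distance from $z$ to the tangent line at $\sigma$. The kernel of $P$ satisfies
\[
P(z,d\sigma)\ge\frac{u_\sigma(z)}{\pi|\sigma-z|^2}|d\sigma|\ge\frac{u_\sigma(z)}{\pi}|d\sigma|.
\]
If $u_\sigma(z)\le\rho/2$, then the chords from $z$ that meet the concentric disk of radius $\rho/2$ end where $u_\sigma\ge\rho/2$. If $u_\sigma(z)>\rho/2$, then the chords making an angle at most $\rho/4$ with the tangent at $\sigma$ end where $u_\sigma\ge\rho/4$. Either way $Pu_\sigma(z)\gtrsim\rho^2$, so $P^2(z,d\sigma)\gtrsim\rho^2|d\sigma|$. Hence $P^2$ contracts oscillations by a factor $1-c\rho^2$. Modulo constants, $I+P$ therefore has the inverse $(I-P)(I-P^2)^{-1}$, of norm $O(\rho^{-2})$. As $P1=1$, we can solve $h+Ph=\Im f$ with $|h|\lesssim\rho^{-2}$.

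(ii) Parametrize $\partial\Omega$ by arclength. Since $W(T)$ lies on the inner side of each tangent, the operators $\Im(\sigma'(s)(\sigma(s)-T)^{-1})$ are positive. Their integral is $2\pi I$, and the result follows.
\end{proof}

In particular $\|\Im f(T)\|\lesssim\kappa(\Omega)^2$. This proves all our upper bounds when $\kappa(\Omega)\le2000$, so from now on we assume that $\kappa(\Omega)>2000$.

\section{An estimate for thin domains}\label{S:thin}

In this section we show that $\Im f(T)$ is bounded as soon as $f$ is bounded along the central curve of $\Omega$. We first fix some notation, to be used throughout the proofs of the upper bounds.

After a complex affine change of variable, $[0,1]$ is a diameter of $\overline\Omega$. Then
\[
\Omega=\{x+iy:0<x<1,~y_-(x)<y<y_+(x)\},
\]
where $y_+$ and $-y_-$ are non-negative and concave. Set
\[
\omega:=y_+-y_-,\qquad\varepsilon:=\max\omega,\qquad
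\ell_x(t):=\omega(x)+\omega'(x)(t-x).
\]
We have $1/(2\varepsilon)\le\kappa(\Omega)\le2/\varepsilon$, so $\varepsilon<10^{-3}$. Let $p(x):=0$ for $x\le1/2$ and $p(x):=1$ for $x>1/2$, and let $r(x):=|x-p(x)|$. By concavity, $\omega(x)/x$ decreases, $\omega(x)/(1-x)$ increases, and $\omega\ge\varepsilon r$. Also $|y_\pm'|$ and $|\omega'|$ are at most $\omega/r$, and
\begin{equation}\label{E:tangent}
|y|\le\omega(t)\le\ell_x(t)\le\omega(x)\Bigl(1+\frac{|t-x|}{r(x)}\Bigr)
\qquad(t+iy\in\overline\Omega,~0<x<1).
\end{equation}
As $\partial\Omega$ is smooth, $\omega/r\to\infty$ at $0$ and $1$. Hence
\[
J:=\{x\in(0,1):\omega(x)\le r(x)/100\}
\]
is an interval $[a,b]\supset[1/10,9/10]$, with equality at $a$ and $b$. For $z\in\overline\Omega$, let $\hat z$ be the point of $J$ nearest to $\Re z$. Then
\begin{equation}\label{E:hat}
\omega(\Re z)\le2\omega(\hat z),\qquad |z|\lesssim\hat z,\qquad|1-z|\lesssim1-\hat z.
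\end{equation}
The \emph{central curve} is $\gamma(x):=x+i(y_+(x)+y_-(x))/2$, for $x\in J$. The quadrilateral with vertices $0$, $1$ and $x+iy_\pm(x)$ lies in $\overline\Omega$, and its sides have slope at most $1/100$ in modulus. So $\gamma(x)+is\omega(x)/2$ is at distance at least $(1-|s|)\omega(x)/3$ from $\partial\Omega$. The gradient estimate for the harmonic function $\Im f$ now gives
\begin{equation}\label{E:gradient}
\bigl|f'\bigl(\gamma(x)+is\omega(x)/2\bigr)\bigr|\lesssim\frac1{(1-|s|)\omega(x)}\qquad(x\in J,~|s|<1).
\end{equation}

\begin{theorem}\label{T:local}
If \eqref{E:standing} holds and $|f\circ\gamma|\le1$ on $J$, then $\|\Im f(T)\|\lesssim1$.
\end{theorem}

We need two integral estimates. Put
\[
\Delta(x,t):=|x-t|+\omega(x),\qquad
\Theta(x,t):=\frac{|t-p(x)|}{r(x)}\,\frac{\omega(x)^2}{\Delta(x,t)^2}.
\]
Since $|\omega'|\le1/100$ on $J$, we have $\Delta(x,t)\asymp\Delta(t,x)$ for $x,t\in J$.

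\begin{lemma}\label{L:integrals}
We have
\begin{align}
\int_J\frac{\ell_x(t)}{(x-t)^2+s^2\omega(x)^2}\,dx&\le\frac\pi s&&(t\in[0,1],~s>0),\label{E:angle}\\
\int_J\Theta(x,t)\,\frac{dx}{\omega(x)}&\lesssim1&&(t\in J).\label{E:Theta}
\end{align}
\end{lemma}

\begin{proof}
The first integrand is the $x$-derivative of $-s^{-1}\arg(x-t+is\omega(x))$, whence \eqref{E:angle}. For \eqref{E:Theta}, by symmetry we need only consider $x\le1/2$, where the integrand is $t\omega(x)/(x\Delta(x,t)^2)$. If $|x-t|\ge t/4$, then this is at most $t/(x-t)^2$. If $|x-t|<t/4$, then $t\le2/3$, so $\omega(x)\le2\omega(t)$ by \eqref{E:tangent}, and the integrand is $O(\omega(t)/\Delta(t,x)^2)$. Each range contributes $O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:local}]
We shall find a real function $h$ on $\partial\Omega$ such that $|h|\lesssim1$ and $|f-S_\Omega h|\lesssim1$ on $\Omega$. The theorem then follows from Lemma~\ref{L:layer}(ii) and \eqref{E:Crouzeix}.

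Choose $a=x_0<\dots<x_m=b$ with $1\le\int_{x_j}^{x_{j+1}}dx/\omega\le2$. Writing $\omega_j:=\omega(x_j)$, we have $\omega_j/2\le|x_{j\pm1}-x_j|\le3\omega_j$. Let $\chi_j$ be the piecewise linear function on $\RR$ with $\chi_j(x_k)=\delta_{jk}$ that is constant on each side of $J$. Put $\chi_j(z):=\chi_j(\Re z)$, so that $\sum_j\chi_j=1$. The convex domains
\[
D_j:=\{z\in\Omega:\dist(\Re z,\supp\chi_j)<\omega_j\}
\]
have bounded overlap. Each $D_j$ has diameter $O(\omega_j)$, and contains the disk of radius $\omega_j/3$ about $\gamma(x_j)$. (For $j=0,m$, recall that $a=100\omega_0$ and $1-b=100\omega_m$.) By Lemma~\ref{L:layer}(i), we have $f=c_j+S_{D_j}h_j$ on $D_j$, with $|h_j|\lesssim1$. Evaluating at $\gamma(x_j)$ shows that $|c_j|\lesssim1$.

We now correct $h_j$ so that the localized potential decays. If $0<j<m$, then $\partial D_j$ consists of two vertical sides and two arcs $\Gamma$ of $\partial\Omega$. Let $v_j$ be zero on the vertical sides, and on each arc let it be the constant for which
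\begin{equation}\label{E:mean}
\int_\Gamma\chi_j(h_j-v_j)\,\frac{|d\sigma|}{|\sigma-p(x_j)|}=0.
\end{equation}
Set $v_0=v_m=0$. Then $|v_j|\lesssim1$. The function $H_j:=\chi_j(h_j-v_j)$ vanishes on the vertical sides, so we may regard it as a function on $\partial\Omega$, extended by zero. Put
\[
h:=\sum_jH_j,\qquad u_j:=S_\Omega H_j-\chi_jf.
\]
Then $|h|\lesssim1$ and $S_\Omega h-f=\sum_ju_j$. It remains to show that $\sum_j|u_j(z)|\lesssim1$ for each $z\in\Omega$.

\emph{Case 1: $z\in D_j$.} Since $|\chi_j(\sigma)-\chi_j(z)|\lesssim|\sigma-z|/\omega_j$, we have
\[
S_\Omega H_j(z)=\chi_j(z)S_{D_j}(h_j-v_j)(z)+O(1).
\]
If $0<j<m$ and $\chi_j(z)\ne0$, then $z$ is at distance comparable to $\omega_j$ from both ends of each arc $\Gamma$. By convexity, $\arg(\sigma-z)$ varies by at most $2\pi$ on $\Gamma$. So $\int_\Gamma d\sigma/(\sigma-z)=O(1)$, and $S_{D_j}v_j(z)=O(1)$. It follows that $u_j(z)=O(1)$ in all cases. Only a bounded number of $j$ fall under Case~1.

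\emph{Case 2: $z\notin D_j$.} Now $u_j(z)=S_\Omega H_j(z)$, and for $\sigma\in\supp H_j$ we have
\[
|\sigma-z|\asymp|x_j-z|\gtrsim\Delta(x_j,\hat z)\ge\omega_j.
\]
This shows that the terms $j=0,m$ are bounded. Let $0<j<m$, and suppose, by symmetry, that $p(x_j)=0$. Let $\theta_j$ be the sum of the oscillations of $\arg(d\sigma/(\sigma-p(x_j)))$ on the two arcs of $\partial\Omega$ where $\chi_j\neq0$. By \eqref{E:mean}, we have $|\int H_j\,d\sigma/\sigma|\lesssim\theta_j\omega_j/x_j$. Also
\[
\frac1{\sigma-z}=\frac1\sigma\Bigl(\frac{x_j}{x_j-z}+\frac{z(x_j-\sigma)}{(\sigma-z)(x_j-z)}\Bigr).
\]
Using \eqref{E:hat}, we deduce that
\[
|u_j(z)|\lesssim\frac{\theta_j\omega_j}{|x_j-z|}+\frac{|z|\,\omega_j^2}{x_j|x_j-z|^2}\lesssim\theta_j+\Theta(x_j,\hat z).
\]
The arguments of $d\sigma$, $\sigma$ and $\sigma-1$ are all monotone along the upper and lower halves of $\partial\Omega$, so $\sum_j\theta_j\lesssim1$. Finally, $\Theta(x_j,\hat z)\asymp\Theta(x,\hat z)$ for $x\in[x_{j-1},x_j]$ if $p(x_j)=0$, and for $x\in[x_j,x_{j+1}]$ if $p(x_j)=1$. Hence $\sum_j\Theta(x_j,\hat z)\lesssim1$ by \eqref{E:Theta}.
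\end{proof}

\section{Linearization}\label{S:linear}

Write $T=A+iB$, with $A,B$ self-adjoint. If $g$ is holomorphic near the spectrum of $A$, then we denote by $Dg(A)[B]$ the derivative of $g(A+sB)$ at $s=0$. Put
\[
\phi(x):=\Re f(\gamma(x))\qquad(x\in J).
\]
By \eqref{E:gradient}, we have $|\phi'|\lesssim1/\omega$. We smooth $\phi$ at the scale $\tau=\tau(x):=10\omega(x)$, by setting
\[
k_x(z):=\frac1{Z_x}\int_0^z\frac{\tau^3\,d\zeta}{((\zeta-x)^2+\tau^2)^2},
\qquad
F(z):=\phi(a)+\int_J\phi'(x)k_x(z)\,dx.
\]
Here $Z_x$ is chosen so that $k_x(1)=1$. Thus $Z_x\ge1$ and $Z_x=\pi/2+O(\omega(x)/r(x))$.

\begin{theorem}\label{T:linear}
The function $F$ is holomorphic near $\overline\Omega$ and real on $[0,1]$. It satisfies
\begin{equation}\label{E:F}
|F(z)-\phi(\hat z)|\lesssim1\quad(z\in\overline\Omega),\qquad
|F'(t)|\lesssim\frac1{\omega(\hat t)}\quad(t\in[0,1]),
\end{equation}
and
\begin{equation}\label{E:linear}
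\|\Im f(T)-\Im F(T)\|\lesssim1,\qquad\|\Im F(T)-DF(A)[B]\|\lesssim1.
\end{equation}
\end{theorem}

Fix a unit vector $e$, and let $\nu$ be the corresponding scalar spectral measure of $A$. For $g$ holomorphic near $\overline\Omega$ and real on $[0,1]$, define
\[
N(g):=|\langle\Im g(T)e,e\rangle|,\qquad
N'(g):=|\langle(\Im g(T)-Dg(A)[B])e,e\rangle|.
\]
These are real seminorms that vanish on constants. The operators involved are self-adjoint, so bounds uniform in $e$ are norm bounds. Define also
\[
Q(x,s):=\int\frac{\ell_x(t)}{(s+|t-x|)^2}\,d\nu(t).
\]
This is decreasing in $s$, and \eqref{E:angle} gives
\begin{equation}\label{E:Q}
\int_JQ(x,s\omega(x))\,dx\le\pi/s\qquad(s>0).
\end{equation}
Our building blocks are the functions
\[
\psi_{\alpha,\zeta}(z):=\frac\alpha{\zeta-z}+\frac{\overline\alpha}{\overline\zeta-z},
\qquad
g_{x,s}(z):=\arctan\frac{z-x}s.
\]
When $x$ is understood, we write $\omega,r,\tau$ for $\omega(x),r(x),\tau(x)$.

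\begin{lemma}\label{L:resolvent}
Let $x\in J$ and $\tau\le s\le r$. Suppose that $2|\zeta-t|\ge s+|t-x|$ for all $t\in[0,1]$. Then $\zeta,\overline\zeta\notin\overline\Omega$, and
\[
N(\psi_{\alpha,\zeta})\lesssim|\alpha|Q(x,s),\qquad
N'(\psi_{\alpha,\zeta})\lesssim|\alpha|(\omega/s)^2Q(x,s).
\]
\end{lemma}

\begin{proof}
Put $\eta:=2\omega/s\le1/5$. By \eqref{E:tangent}, we have $\ell_x(t)\le\eta|\zeta-t|$ on $[0,1]$, which gives the first assertion. Also $\pm B\le\ell_x(A)$, because $W(T)\subset\Omega$ and $\ell_x$ is affine. So $B=GVG$, where $G:=\ell_x(A)^{1/2}$ and $\|V\|\le1$. With $R:=(\zeta-A)^{-1}$, we have $\|GRG\|\le\eta$, and hence
\[
(\zeta-A\mp iB)^{-1}=R+\sum_{k\ge1}(\pm i)^kRG(VGRG)^{k-1}VGR.
\]
As $\|GRe\|^2=\|GR^*e\|^2\le4Q(x,s)$, the quadratic form of the $k$-th term at $e$ has modulus at most $4\eta^{k-1}Q(x,s)$. Now
\[
\Im\psi_{\alpha,\zeta}(T)=\Im\bigl(\alpha(\zeta-T)^{-1}-\alpha(\zeta-T^*)^{-1}\bigr).
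\]
Only odd $k$ contribute, and the term $k=1$ gives $2\Re(\alpha RBR)=D\psi_{\alpha,\zeta}(A)[B]$. Both estimates follow.
\end{proof}

\begin{lemma}\label{L:arctan}
Let $x\in J$ and $\tau\le s\le r$. Then
\[
N(g_{x,\tau}-g_{x,s})\lesssim\int_\tau^sQ(x,u)\,du,\qquad
N(g_{x,r})\lesssim rQ(x,r),\qquad
N'(g_{x,\tau})\lesssim\omega Q(x,\tau).
\]
\end{lemma}

\begin{proof}
Suppose, by symmetry, that $p(x)=0$. Consider the path that runs clockwise along the circle $|\zeta|=\sqrt2r$ from $-\sqrt2r$ to $x+ir$, and then straight down to $x+is$. Up to a real constant, $g_{x,s}$ is the integral along this path of $\psi_{\alpha,\zeta}$, with $\alpha=d\zeta/2i$. Indeed, both functions have derivative $s/((z-x)^2+s^2)$. Lemma~\ref{L:resolvent} applies at $\zeta=x+iu$ with parameter $u$. On the circular arc it applies with parameter $r$, since there $|\zeta-t|\ge|x+ir-t|$ for $t\ge0$. The first two estimates follow, and so does
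\[
N'(g_{x,\tau})\lesssim\Bigl(\frac{\omega^2}{r}+\int_\tau^r\frac{\omega^2}{u^2}\,du\Bigr)Q(x,\tau)\lesssim\omega Q(x,\tau).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:linear}]
Let $x\in J$ and $z\in\overline\Omega$, and write $\Delta:=\Delta(x,\Re z)\ge\Delta(x,\hat z)$. By \eqref{E:tangent}, we have $|\Im z|\le\omega+|\Re z-x|/100$, and so $|z-x\pm i\tau|\gtrsim\Delta$. Therefore $F$ is holomorphic near $\overline\Omega$, and $|k_x'(z)|\lesssim\omega^3/\Delta^4$. In particular,
\[
|F'(t)|\lesssim\int_J\frac{dx}{\Delta(\hat t,x)^2}\lesssim\frac1{\omega(\hat t)}.
\]

Suppose that $\Re z\le x$. Integrating $k_x'$ along the real axis and then vertically, we get $|k_x(z)|\lesssim\omega^3/\Delta^3$. Integrating it along $[0,z]$, we get $|k_x(z)|\lesssim|z|\omega^3/\Delta^4$. If $\Re z>x$, then the same bounds hold for $1-k_x(z)$, with $|1-z|$ in place of $|z|$. We use the first bound when $|\hat z-p(x)|\ge r/2$. Otherwise $\Re z$ lies between $p(x)$ and $x$, and $\Delta\ge r/2$, and we use the second bound with \eqref{E:hat}. Either way,
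\[
|k_x(z)-1_{\{x<\Re z\}}|\lesssim\Theta(x,\hat z).
\]
Multiplying by $|\phi'(x)|$ and applying \eqref{E:Theta}, we complete the proof of \eqref{E:F}.

It follows that $|\Im(f-F)|\lesssim1$ on $\overline\Omega$, and that $|f-F|\lesssim1$ on the central curve. Theorem~\ref{T:local}, applied to a multiple of $f-F$, gives the first inequality in \eqref{E:linear}. For the second, direct integration shows that
\begin{equation}\label{E:k}
k_x=\frac1{2Z_x}\bigl(g_{x,\tau}+\psi_{-\tau/2,\,x+i\tau}\bigr)+\text{a real constant}.
\end{equation}
By the two lemmas, $N'(k_x)\lesssim\omega Q(x,\tau)$. Hence $N'(F)\lesssim\int_JQ(x,\tau)\,dx\lesssim1$, by \eqref{E:Q}.
\end{proof}

\section{Logarithmic bounds}\label{S:log}

In this section we prove Theorem~\ref{T:log}. Recall that, if $A=\diag(t_i)$, then $Dg(A)[B]$ has entries $g[t_i,t_j]B_{ij}$, where $g[\cdot,\cdot]$ is the divided difference. Recall also Bernstein's growth inequality: a polynomial of degree at most $d$ that is bounded by $1$ on an interval of length $l$ is $O(1)$ within distance $l/d^2$ of that interval.

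\begin{lemma}\label{L:poly}
Let $d\ge1$, and let $q$ be a real polynomial of degree at most $d$ with $|q|\le1$ on $[0,1]$. If $A,B$ are self-adjoint, $0\le A\le I$ and $\|B\|\le d^{-2}/2$, then
\[
\|q(A+iB)-q(A)\|\lesssim d^4\|B\|,\qquad
\|\Im q(A+iB)-Dq(A)[B]\|\lesssim d^6\|B\|^2.
\]
\end{lemma}

\begin{proof}
On the curve at distance $d^{-2}$ from $[0,1]$, we have $|q|\lesssim1$ and $\|(\zeta-A)^{-1}\|\le d^2$. Apply Cauchy's formula on this curve, and expand $(\zeta-A-iB)^{-1}$ in a Neumann series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:log}]
\emph{Cases} (a) \emph{and} (b). By \eqref{E:linear}, it suffices to show that $N(F)\lesssim\log2M$. Lemma~\ref{L:arctan} gives $N(g_{x,\tau})\lesssim rQ(x,\tau)$. So, by \eqref{E:k} and the estimate for $Z_x$, we have $N(k_x-g_{x,\tau}/\pi)\lesssim\omega Q(x,\tau)$. Put $L:=100M$ and $s(x):=\min\{L\omega(x),r(x)\}$. Then
\[
N(g_{x,\tau}-g_{x,s(x)})\lesssim\omega\int_{10}^LQ(x,u\omega)\,du.
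\]
Since $|\phi'|\lesssim1/\omega$, it follows from \eqref{E:Q} that
\begin{equation}\label{E:remaining}
N(F)\lesssim\log L+N\Bigl(\int_J\phi'(x)g_{x,s(x)}\,dx\Bigr).
\end{equation}
We split this integral between $J':=\{x\in J:L\omega(x)\le r(x)\}$ and its complement.

On $J\setminus J'$, we have $s=r$ and $1/L<\omega/r\le1/100$. By Lemma~\ref{L:arctan}, this part contributes at most a constant times $\int_{J\setminus J'}(r/\omega)Q(x,r)\,dx$. For $x\le1/2$, we have $\ell_x(t)\le\ell_x(0)+t\omega(x)/x$, and so
\[
\frac x{\omega(x)}\,\frac{\ell_x(t)}{(x+|t-x|)^2}
\le\frac{\ell_x(0)}{x\omega(x)}+\frac{4t}{(x+t)^2}
=-\frac d{dx}\log\frac{\omega(x)}x+\frac{4t}{(x+t)^2}.
\]
The integral of the right-hand side over the left half of $J\setminus J'$ is at most $\log L+4$, for every $t\in[0,1]$. The right half is symmetric. Thus $J\setminus J'$ contributes $O(\log L)$ to \eqref{E:remaining}.

In case (a), we have $\omega/r\ge\varepsilon\ge1/(2M)$, so $J'$ is empty and we are done. In case (b), we have $|\phi|\le M$. If $J'$ is non-empty, then it is an interval, and we integrate by parts. At its ends $L\omega=r$, so, by Lemma~\ref{L:arctan} and \eqref{E:tangent}, the boundary terms satisfy
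\[
N(\phi(x)g_{x,r})\lesssim MrQ(x,r)\le M\omega/r\le1.
\]
The $x$-derivative of $g_{x,L\omega(x)}$ is $\psi_{\alpha,\zeta}$, where $\zeta=x+iL\omega$ and $\alpha=(1+iL\omega')/2i$. On $J'$ we have $|\alpha|\le1$. By Lemma~\ref{L:resolvent} and \eqref{E:Q}, the integrated term contributes at most a constant times $M\int_JQ(x,L\omega)\,dx\le\pi M/L$. This settles case (b).

\emph{Case} (c). If $\varepsilon\ge M^{-10}/2$, then we apply case (a). Otherwise we stretch $\Omega$ vertically by the factor $s:=M^{-10}/(2\varepsilon)$. Write $f=q+i\tilde q$, where $q,\tilde q$ are real polynomials. We may assume that $q(0)=0$. On $[0,1]$ we have $|\tilde q|\le1$. Markov's inequality, applied to $\Im f$ on vertical chords, gives
\[
|q'(x)|\le2M^2/\omega(x)\le2M^2/(\varepsilon r(x)).
\]
Using this where $r(x)\ge M^{-2}/4$, and Bernstein's inequality elsewhere, we get $|q'|\lesssim M^4/\varepsilon$, and hence $|q|\lesssim M^4/\varepsilon$, on $[0,1]$. Since $\|B\|\le\varepsilon$, Lemma~\ref{L:poly} shows that $\|\tilde q(T)\|\lesssim1$ and
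\[
\|u^{-1}\Im q(A+iuB)-Dq(A)[B]\|\lesssim M^{10}u\varepsilon\le1\qquad(1\le u\le s).
\]
Taking $u=1$ and $u=s$, we obtain
\begin{equation}\label{E:stretch}
\|\Im f(T)-s^{-1}\Im q(A+isB)\|\lesssim1.
\end{equation}
The same argument applies with a scalar $z\in\overline\Omega$ in place of $T$. Thus $|s^{-1}\Im q|\lesssim1$ on the domain $\{x+isy:x+iy\in\Omega\}$. This domain contains $\overline{W(A+isB)}$ and has eccentricity $O(M^{10})$. The result now follows from case (a) and \eqref{E:stretch}.

\emph{Sharpness.} We adapt the standard double-or-nothing example, which shows that martingale transforms are unbounded on $L^\infty$. For $u\in\{0,1\}^m$, put
\[
t_u:=\sum_{k=1}^mu_k3^{-k},\qquad g(t_u):=\sum_{k=1}^m(-1)^ku_k3^{-k}.
\]
If $u,v$ first differ in the $k$-th place, then $|t_u-t_v|\ge3^{-k}/2$ and $1/3\le(-1)^kg[t_u,t_v]\le3$. Extend $g$ to a $3$-Lipschitz function on $[0,1]$, and let $q$ be its Bernstein polynomial of degree $d:=9^{m+4}$. On $[0,1]$ we have $|q|\le3$, $|q'|\le3$ and $|q-g|\le3/(2\sqrt d)$. Hence $(-1)^kq[t_u,t_v]\ge1/4$ for such $u,v$.

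On $(\CC^2)^{\otimes m}$, let $A:=\diag(t_u)$ and $B:=\sum_{k=1}^m(-1)^kB_k$, where
\[
B_k:=I^{\otimes(k-1)}\otimes U\otimes\Bigl(\frac{I+U}2\Bigr)^{\otimes(m-k)},
\qquad U:=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The joint eigenvalues of $B_1,\dots,B_m$ have the form $(0,\dots,0,-1,1,\dots,1)$ or $(1,\dots,1)$, so $\|B\|\le2$. The $(u,v)$ entry of $B_k$ is non-negative, and vanishes unless $u,v$ first differ in the $k$-th place. If $e$ is a constant unit vector, then $B_ke=e$ for all $k$, and therefore $\langle Dq(A)[B]e,e\rangle\ge m/4$.

Put $\delta:=d^{-7}$ and $f:=q/(4\delta)$. Let $T$ be the direct sum of $A+i\delta B/2$ and $\diag(\pm i\delta,1\pm i\delta)$, so that $W(T)=[0,1]\times[-\delta,\delta]$. By Lemma~\ref{L:poly}, we have $\Im f(x+iy)=yq'(x)/(4\delta)+O(1/d)$ on $W(T)$, and
\[
\|\Im f(T)\|\ge m/32-O(1/d).
\]
So, for large $m$, we have $1/20\le\max_{W(T)}|\Im f|\le1$. Also $K$ contains the real interval $f([0,1])$, whose length is comparable to $1/\delta$. Thus $\kappa(K)$, $\kappa(W(T))$, $\max_{W(T)}|f|$ and $\deg f$ are all $O(d^7)$. Taking $m$ to be a small multiple of $\log M$ proves the assertion for large $M$. For bounded $M$, take $f(z)=z$ and any matrix whose numerical range is the closed unit disk.
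\end{proof}

\section{Matrices}\label{S:matrix}

We turn to Theorem~\ref{T:matrix}. The constant comes from the profile of a half-strip with an elliptical end:
\[
\Psi(s):=\begin{cases}2\sqrt{s(1-s)},&0\le s\le1/2,\\1,&s\ge1/2,\end{cases}
\qquad
c_0:=\int_0^1\frac{ds}{\Psi(s)}=\frac\pi4+\frac12.
\]
We must show that $h_n\sim c_0\sqrt{2n}$.

Choose an orthonormal basis $(e_j)$ in which $A=\diag(t_j)$, and let $E_x$ be the spectral projection of $A$ for $[0,x]$. For an interval $I\subset[0,1]$, put
\[
F_I(t):=\int_{I\cap[0,t]}F',\qquad X_I:=\bigl(F_I[t_i,t_j]B_{ij}\bigr)_{i,j},
\]
with the convention $F_I[t,t]:=1_I(t)F'(t)$. The matrices $X_I$ are hermitian and additive in $I$. By Theorem~\ref{T:linear},
\begin{equation}\label{E:X}
\|\Im f(T)-X_{[0,1]}\|\lesssim1.
\end{equation}
By \eqref{E:F} and \eqref{E:hat}, we have $|F'|\lesssim1/\omega$ on $(0,1)$. Also, since $W(T)\subset\Omega$, the compression of $B$ to the spectral subspace of $A$ for an interval $I$ has norm at most $\sup_I\omega$.

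We require two lemmas. The first controls the rows near $0$, and the second gives a sharp bound for the growth of $F$.

\begin{lemma}\label{L:column}
If $0<y\le t_j/2$, then
\[
\Bigl(\sum_{i:\,t_i\le y}|F(y)-F(t_i)|^2|B_{ij}|^2\Bigr)^{1/2}\lesssim\sqrt{yt_j}.
\]
\end{lemma}

\begin{proof}
Let $0<x\le t_j/2$. As before, $B=\ell_x(A)^{1/2}V\ell_x(A)^{1/2}$ with $\|V\|\le1$. So \eqref{E:tangent} gives
\begin{equation}\label{E:corner}
\|E_xBe_j\|\le2\omega(x)\sqrt{t_j/x}.
\end{equation}
The quantity to be estimated is the norm of $\int_0^yF'(x)E_xBe_j\,dx$, and the lemma follows.
\end{proof}

\begin{lemma}\label{L:flux}
If $[x_1,x_2]\subset J$ and $0<\delta<1/2$, then
\[
|F(x_2)-F(x_1)|\le C+\int_{x_1}^{x_2}\Bigl(\frac2{(1-\delta)\omega(x)}+\frac C{\delta r(x)}\Bigr)\,dx.
\]
\end{lemma}

\begin{proof}
Put $z(x,s):=\gamma(x)+is\omega(x)/2$, and let $\Phi(x)$ be the mean of $\Re f(z(x,s))$ over $|s|\le1-\delta$. By \eqref{E:gradient}, we have $|\Phi-\phi|\lesssim\int_0^1|\log(1-s)|\,ds$, so $|\Phi-F|\lesssim1$ on $J$. Since $\partial_xz=1+O(\omega/r)$, another use of \eqref{E:gradient} gives
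\[
\partial_x\Re f(z)=\Re f'(z)+O\Bigl(\frac1{\delta r}\Bigr)=\frac2\omega\,\partial_s\Im f(z)+O\Bigl(\frac1{\delta r}\Bigr).
\]
As $|\Im f|\le1$, the mean of $\partial_s\Im f(z)$ has modulus at most $1/(1-\delta)$. It remains to integrate in $x$.
\end{proof}

We shall also use a theorem of Potapov and Sukochev \cite{PS11}. If $1<p<\infty$ and $g$ is a real $1$-Lipschitz function, then Schur multiplication by $g[t_i,t_j]$ (taken to be $0$ when $t_i=t_j$) is bounded for $\|\cdot\|_p$ by a constant depending only on $p$. The entries with $t_i=t_j$ form diagonal blocks, which are estimated trivially. Taking $p=4$, we see that, if $g$ is $L$-Lipschitz and $|g[t,t]|\le L$, then
\begin{equation}\label{E:PS}
\bigl\|\bigl(g[t_i,t_j]Y_{ij}\bigr)\bigr\|\lesssim Ln^{1/4}\|Y\|
\end{equation}
for every matrix $Y$ of size at most $n$.

\begin{proof}[Proof of Theorem~\ref{T:matrix}]
\emph{Step 1: the inequality \eqref{E:HS}.} By \eqref{E:X} and symmetry, it suffices to treat $X_I$ with $I=[0,1/2]$. Fix $j$ and put $y:=t_j/2$. On $[y,1/2]$ we have $\omega\ge\omega(y)/2$. So, for $t_i\le t_j$,
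\[
|F_I[t_i,t_j]|\lesssim\frac1{\omega(y)}+1_{\{t_i\le y\}}\frac{|F(y)-F(t_i)|}{y}.
\]
Also $\|E_{t_j}Be_j\|\le\sup_{[0,2y]}\omega\le2\omega(y)$. Together with Lemma~\ref{L:column}, this gives $\sum_{i:\,t_i\le t_j}|(X_I)_{ij}|^2\lesssim1$. Summing over $j$, we get $\|X_I\|_2^2\lesssim n$.

\emph{Step 2: the upper bound for $h_n$.} Fix $\delta\in(0,1/10)$. For $I=[\delta^2,1-\delta^2]$, we have $|F'|\lesssim1/(\varepsilon\delta^2)$ on $I$, while $\|B\|\le\varepsilon$. So $\|X_I\|\lesssim\delta^{-2}n^{1/4}$, by \eqref{E:PS}.

Now let $I=[0,\delta^2)$. Put $\eta:=\delta^4$, and partition $[0,\delta]$ into the intervals
\[
I_k:=\{t\in[0,\delta]:\eta^{k+1}<\hat t\le\eta^k\}\qquad(k\ge0).
\]
We write $X_I=Y_1+Y_2+Y_3$ by distributing its entries as follows. Those with $\max\{t_i,t_j\}>\delta$ go to $Y_1$. Those with $t_i,t_j$ in the same or in consecutive intervals $I_k$ go to $Y_2$. The rest go to $Y_3$.

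If $t_i\le t_j$ and $t_j>\delta$, then $F_I[t_i,t_j]$ vanishes unless $t_i<\delta^2$, in which case it equals $(F(\delta^2)-F(t_i))/(t_j-t_i)$. By Lemma~\ref{L:column}, this part of the $j$-th column has norm $O(\delta/\sqrt{t_j})$. Hence $\|Y_1\|_2\lesssim\sqrt{\delta n}$.

On $I_k\cup I_{k+1}$, the function $\omega(\hat t)$ varies by a factor $O(\eta^{-2})$. By \eqref{E:hat}, \eqref{E:F} and \eqref{E:PS}, the corresponding compression of $X_I$ has norm $O(\eta^{-2}n^{1/4})$. As $Y_2$ is block tridiagonal, $\|Y_2\|\lesssim\eta^{-2}n^{1/4}$.

The main term is $Y_3$. Fix $j$ with $t:=t_j\le\delta$, and let $\mathcal I$ be the set of $i$ such that $t_i<t$ and the position $(i,j)$ goes to $Y_3$. We claim that
\begin{equation}\label{E:claim}
\Bigl(\sum_{i\in\mathcal I}|(X_I)_{ij}|^2\Bigr)^{1/2}\le c_0+C\sqrt\delta.
\end{equation}
Write $\sum_{i\in\mathcal I}B_{ij}e_i=\beta v$, where $\|v\|=1$. We may suppose that $\beta>0$. For $i\in\mathcal I$ we have $\max\{t_i,a\}<\eta t$. In particular $[\eta t,t]\subset J$, and \eqref{E:corner} gives $\beta\le2\omega(\eta t)\eta^{-1/2}\le\delta^2t$. Put $x_1:=\delta t$ and $x_2:=\min\{t,\delta^2\}$. Then
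\[
F_I[t_i,t]=\frac{(F(x_2)-F(x_1))+(F(x_1)-F(t_i))}{t-t_i}\qquad(i\in\mathcal I).
\]
By Lemmas~\ref{L:column} and \ref{L:flux}, the left-hand side of \eqref{E:claim} is at most
\begin{equation}\label{E:almost}
\frac{\beta|F(x_2)-F(x_1)|}{(1-\eta)t}+C\sqrt\delta
\le\frac{1+C\delta}t\int_{\delta t}^t\frac{2\beta}{\omega(x)}\,dx+C\sqrt\delta.
\end{equation}
To bound $\omega$ from below, put $t':=\langle Av,v\rangle\le\eta t$ and $x(s):=t'+s(t-t')$, for $0\le s\le1$. The unit vectors $\sqrt s\,e_j\pm\sqrt{1-s}\,v$ give two points of $W(T)$ with real part $x(s)$, whose imaginary parts differ by $4\beta\sqrt{s(1-s)}$. So $\omega(x(s))\ge2\beta\Psi(s)$ for $s\le1/2$. Since $\omega(x)/(1-x)$ increases and $t\le\delta$, it follows that
\[
\omega(x(s))\ge2\beta(1-\delta)\Psi(s)\qquad(0\le s\le1).
\]
The integral in \eqref{E:almost} is therefore at most $c_0t/(1-\delta)$, and \eqref{E:claim} is proved.

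Thus $\|Y_3\|\le\|Y_3\|_2\le(c_0+C\sqrt\delta)\sqrt{2n}$. The interval $(1-\delta^2,1]$ is treated symmetrically, and the two main terms act on orthogonal subspaces. Altogether,
\[
h_n\le(c_0+C\sqrt\delta)\sqrt{2n}+C\delta^{-8}n^{1/4}.
\]
Letting $n\to\infty$ and then $\delta\to0$, we obtain $\limsup h_n/\sqrt{2n}\le c_0$.

\emph{Step 3: the lower bound for $h_n$.} Let $n\ge2$, and let $e_0,\dots,e_{n-1}$ be the standard basis of $\CC^n$. Put $s_k:=\sqrt{k/n}$, and define unit vectors
\[
\xi:=\sum_{k=0}^{n-1}\sqrt{s_{k+1}-s_k}\,e_k,\qquad
v_k:=\frac1{\sqrt{s_k}}\sum_{i<k}\xi_ie_i\quad(1\le k<n).
\]
Given $R>1$, put $t_0:=0$ and $t_k:=R^{4k}$ for $k\ge1$, and let
\[
A:=\diag(t_k),\qquad B:=\sum_{k=1}^{n-1}R^k(v_ke_k^*+e_kv_k^*).
\]
If $u$ is a unit vector and $x=\langle Au,u\rangle$, then $|u_k|^2\le x/t_k$ and $|\langle u,v_k\rangle|^2\le1-|u_k|^2$. Hence every $x+iy\in W(A+iB)$ satisfies
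\[
|y|\le V(x):=\sum_{k=1}^{n-1}R^k\Psi(x/t_k).
\]
Let $G$ be a primitive of $1/(1+V)$. Since $\Psi(s)\le\min\{1,2\sqrt s\}$, we have $R^{-k}V(st_k)\to\Psi(s)$ as $R\to\infty$. Also $R^{-k}V(st_k)\ge\Psi(s)$. By dominated convergence, for $i<k$,
\[
R^kG[t_i,t_k]=\frac1{1-t_i/t_k}\int_{t_i/t_k}^1\frac{R^k\,ds}{1+V(st_k)}\to c_0\qquad(R\to\infty).
\]

For fixed $R$, approximate $G$ in $C^1[0,t_{n-1}]$ by a real polynomial $q$, so closely that $V|q'|<1$ on this interval. Let $T:=A+i\delta B$ and $f:=q/\delta$. As $\delta\to0$, we have $\Im f(x+i\delta y)\to yq'(x)$ uniformly for $x+iy\in W(A+iB)$, and $\Im f(T)\to Dq(A)[B]$. Thus $|\Im f|\le1$ on $W(T)$ for small $\delta$, and so $h_n\ge\|Dq(A)[B]\|$. Letting $q\to G$ and then $R\to\infty$, we conclude that
\[
h_n\ge c_0\sum_{k=1}^{n-1}\langle(v_ke_k^*+e_kv_k^*)\xi,\xi\rangle
=\frac{2c_0}{\sqrt n}\sum_{k=1}^{n-1}\Bigl(\sqrt{k(k+1)}-k\Bigr)^{1/2}.
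\]
The summands tend to $1/\sqrt2$, so the right-hand side is asymptotic to $c_0\sqrt{2n}$.
\end{proof}

\section{Concluding remarks}\label{S:conclusion}

\subsection{Schatten norms and $k$-numerical ranges}

Theorem~\ref{T:matrix} shows that \eqref{E:harmonic} holds for the normalized norm $n^{-1/p}\|\cdot\|_p$, with a constant independent of $n$, if and only if $p\le2$. It also yields a mapping theorem for the $k$-numerical range $W_k(S)$, the set of all numbers $\tr(ES)/k$ with $E$ an orthogonal projection of rank $k$. Indeed, by \eqref{E:HS} and the Cauchy--Schwarz inequality, the argument of \S\ref{S:main} gives
\[
W_k(f(T))\subset K+C\sqrt{n/k}\,(K-K)\qquad(1\le k\le n).
\]
Direct sums of $k$ copies of the matrices in Step~3 show that the order $\sqrt{n/k}$ is correct.

\subsection{Real representing measures}

By the Hahn--Banach theorem, \eqref{E:harmonic} holds for a given $T$ and all $f$ if and only if, for each unit vector $e$, there is a real measure $\mu$ on $\overline{W(T)}$, of total variation at most $h$, such that $\langle f(T)e,e\rangle=\int f\,d\mu$ for all $f$. The exact inclusion $W(f(T))\subset K$ corresponds to positive measures. Theorems~\ref{T:log} and \ref{T:matrix} thus determine how large a negative part such measures may be forced to have.

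\subsection{Best constants}

By Theorem~\ref{T:matrix}, the best constant in \eqref{E:HS} is at least $(\pi+2)/\sqrt8$. We do not know its exact value. Nor do we know whether the optimal bounds in Theorem~\ref{T:log} are asymptotic to constant multiples of $\log M$.

\end{document}
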